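\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\l{\lambda}\def\s{\sigma}
\def\o{\omega}\def\vp{\varphi}\def\ve{\varepsilon}\def\vk{\varkappa}\def\D{\Delta}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cS{\mathcal S}\def\wt{\widetilde}\def\wh{\widehat}\def\no{\noindent}
\DeclareMathOperator{\Iso}{Iso}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\sign}{sign}

\title{Global structure of the isospectral set for the vector-valued
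Sturm--Liouville problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\no We parametrize the whole isospectral set of an arbitrary Hermitian matrix
potential in $L^p(0,1)$, $1\le p<\infty$. For $p>1$ this set is path-connected,
and Darboux transforms generate it up to closure and unitary conjugation. For
$p=1$ it can have infinitely many connected components.

\smallskip\no{\bf AMS Classification:} 34A55, 34B24, 42A16.

\smallskip\no{\bf Keywords:} matrix Sturm--Liouville operator, isospectral set,
Darboux transform, Fourier coefficients.
\end{abstract}

\section{Introduction and main results}

Let $1\le p<\infty$ and let $L^p$ be the space of Hermitian $N\times N$ matrix
functions with entries in $L^p(0,1)$. For $V\in L^p$ we study the Dirichlet problem
\begin{equation}\label{H}
-\psi''+V(x)\psi=\l\psi,\qquad \psi(0)=\psi(1)=0 .
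\end{equation}
Its distinct eigenvalues are $\l_1<\l_2<\dots$, with multiplicities $k_\a$.
The isospectral set $\Iso^p(V)\subset L^p$ consists of the potentials with the
same $\l_\a$ and $k_\a$. Objects related to another potential $\wt V$ carry a tilde.

Chelkak and Korotyaev \cite{CK1} described, for $V\in L^1$, the part of
$\Iso^1(V)$ on which the spectral data vary at one eigenvalue only. In \cite{CK2}
they characterized the spectral data of $L^2$ potentials whose mean
$\int_0^1V$ has simple spectrum. They left open the convergence of the
procedure which changes infinitely many data step by step. Mykytyuk and Trush
\cite{MT} characterized the data of $W_2^{-1}$ potentials. Bondarenko treated
$L^2$ potentials with arbitrary mean \cite{B1} and $W_2^{-1}$ potentials with
general boundary conditions \cite{B2}. In \cite{B3} she proved, for Robin
conditions and $p=2$, uniform stability and the convergence of approximations by
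finite data. For $p\ne2$ the scalar problem is solved in \cite{Ch} and the matrix
Dirac problem in \cite{Pu}. A characterization for \eqref{H} in $L^p$ is the
announced goal of a series of papers opened by the uniqueness theorem
\cite{CM}; we have not found a proof in the literature. Connectedness of
isospectral sets is known in the scalar case, see \cite{PT}, \cite{GS}.

Let $\vp(x,\l)$ be the matrix solution of the equation in \eqref{H} with
$\vp(0,\l)=0$, $\vp'(0,\l)=I$, and let $s(x,\l)=\sin(\sqrt\l x)/\sqrt\l$.

\begin{definition}[\bf Spectral data, \cite{CK1}]
Let $\cE_\a=\Ker\vp(1,\l_\a)$ and $S_\a=\int_0^1(\vp^*\vp)(t,\l_\a)dt$. Put
$B_\a=e(e^*S_\a e)^{-1}e^*$, where the columns of $e$ form any basis of $\cE_\a$.
The sequence $(\l_\a,B_\a)_{\a\ge1}$ is the {\bf spectral data} of $V$.
\end{definition}

Thus $B_\a\ge0$ has range $\cE_\a$, and its restriction to $\cE_\a$ is the inverse
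of the norming matrix $g_\a$ of \cite{CK1}. We need two Banach spaces of
sequences $(c_n)_{n\ge1}$, with scalar, vector or matrix terms:
$$
\cC^p:\ \ c_n=c_\infty+\int_0^1a(x)\cos\pi nx\,dx,\qquad\quad
\cS^p:\ \ c_n=\int_0^1b(x)\sin\pi nx\,dx .
$$
Here $a,b$ are $p$-integrable, $\int_0^1a=0$, and the norms are
$|c_\infty|+\|a\|_p$ and $\|b\|_p$.

Take any real numbers $\l_1<\l_2<\dots$ and any nonzero matrices $B_\a\ge0$.
Put $\cE_\a=\Ran B_\a$, $k_\a=\rank B_\a$. Repeat each $\l_\a$ exactly $k_\a$
times and write the resulting sequence as
$\l_{1,1},\dots,\l_{1,N},\l_{2,1},\dots$ Let the {\bf cluster} $\D_n$ be the set of
$\a$ with $\pi^2(n-\frac12)^2<\l_\a\le\pi^2(n+\frac12)^2$, the lower bound being
omitted for $n=1$, and let
$$
\b_n=\frac1{2\pi^2n^2}\sum_{\a\in\D_n}B_\a,\qquad
\g_n=\frac1{2\pi^2n^2}\sum_{\a\in\D_n}(\l_\a-\pi^2n^2)B_\a .
$$
Introduce three conditions:
\begin{itemize}
\item[(A)] $\l_{n,j}=\pi^2n^2+O(1)$;
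\item[(B)] $(\g_n)\in\cC^p$ and $(n(\b_n-I))\in\cS^p$;
\item[(C)] the functions $s(\cdot,\l_\a)h$, $h\in\cE_\a$, $\a\ge1$, are complete in
$L^2((0,1);\C^N)$.
\end{itemize}

\begin{theorem}[\bf Characterization]\label{T1}
For $1\le p<\infty$ the mapping $V\mapsto(\l_\a,B_\a)_{\a\ge1}$ is a bijection of
$L^p$ onto the set of sequences satisfying {\rm(A)--(C)}. Moreover,
$\int_0^1V=\lim\g_n$.
\end{theorem}

Now fix $V\in L^p$, hence all $\l_\a$ and $k_\a$. Let $\cB^p$ be the set of all
sequences $B=(B_\a)$ of nonnegative matrices of ranks $k_\a$ which satisfy (B).
Convergence in $\cB^p$ means convergence of each $B_\a$ together with norm
convergence of the two sequences in (B).

\begin{theorem}[\bf Parametrization]\label{T2}
For $1\le p<\infty$ and every $V\in L^p$ the mapping $\wt V\mapsto(\wt B_\a)_{\a\ge1}$
is a homeomorphism of $\Iso^p(V)$ onto the subset of $\cB^p$ defined by {\rm(C)}.
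This subset is open and dense.
\end{theorem}

\no{\it Remark.} i) The main theorem of \cite{CK1} describes the slice on which
all $B_\a$ but one are frozen. Here they all vary at once, and nothing is assumed
about the multiplicities or the mean.

\no ii) Condition (C) comes from \cite{CK2}, \cite{MT}, as does the summation over
clusters. It says that one regularized Fredholm determinant does not vanish
(Lemma \ref{basis}). We claim no novelty for the case $p=2$ of Theorem \ref{T1}.

\medskip
By \cite[Theorems 1.2, 1.3, 3.4]{CK1}, a potential $\wt V\in\Iso^1(V)$ whose data
differ from those of $V$ at one index $\a$ is given by the {\bf Darboux transform}
$$
\wt V=V-2\Big[\vp_\a D\Big(I+\int_0^x\vp_\a^*\vp_\a\,dt\;D\Big)^{-1}\vp_\a^*\Big]',
\qquad \vp_\a=\vp(\cdot,\l_\a),\quad D=\wt B_\a-B_\a .
$$
Let $\cD(V)$ be the set of potentials reached from $V$ by finitely many such
steps. It is natural to ask how much of the isospectral set they generate.

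\begin{theorem}[\bf Connectedness]\label{T3}
Let $V\in L^p$. Suppose that $1<p<\infty$, or that $p=1$ and $\int_0^1V$ has
simple spectrum. Then $\Iso^p(V)$ is path-connected, and the closure of $\cD(V)$ in
$L^p$ is
$$
\Big\{\wt V\in\Iso^p(V):\ \int_0^1\wt V=\int_0^1V\Big\}.
$$
If $p>1$ and $\wt V$ belongs to this set, then for large $m$ there is a potential
$V_m\in\cD(V)$ having the data $\wt B_\a$ on $\D_1\cup\dots\cup\D_m$ and $B_\a$
elsewhere, and $V_m\to\wt V$ in $L^p$.
\end{theorem}

One would like to have this for every summable potential. That is false.

\begin{theorem}[\bf The endpoint $p=1$]\label{T4}
For each $N\ge2$ there is $V\in L^1$ such that infinitely many connected components
of $\Iso^1(V)$ contain potentials with the same mean as $V$. The potential $V$ and
its complex conjugate have equal means and lie in different components.
\end{theorem}

\no{\it Remark.} The set $\cD(V)$ is connected (Lemma \ref{finite}), so its closure
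lies in one component. Hence both conclusions of Theorem \ref{T3} fail for this
$V$. The obstruction is an orientation carried by the data at infinite energy.

\medskip
Sect.~2 collects the tools and solves the direct problem. Theorems \ref{T1} and
\ref{T2} are proved in Sect.~3 by the Gelfand--Levitan method (see \cite{L} for its
scalar form). Theorem \ref{T3} is proved in Sect.~4 and Theorem \ref{T4} in Sect.~5.

\section{Preliminaries}

We use the following results of \cite{CK1}, valid for $V\in L^1$.
\begin{itemize}
\item[(F1)] The spectral data determine $V$ (Theorem 1.2).
\item[(F2)] Let $\Psi$ be the matrix solution with $\Psi(0)=I$, $\Psi(1)=0$. The
function $m(\l)=\Psi'(0,\l)$ is analytic except for simple poles at $\l_\a$ with
residues $-B_\a$ (Proposition 1.6, Lemma 3.1).
\item[(F3)] The zeros of $\det\vp(1,\l)$ are the $\l_\a$, with multiplicities $k_\a$.
If $\xi$ is an entire matrix function and $\xi(\l_\a)\cE_\a=0$ for all $\a$, then
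$\xi(\l)\vp^{-1}(1,\l)$ is entire (Lemma 2.2).
\end{itemize}
We also use the standard estimates
\begin{equation}\label{as}
\vp(1,z^2)=\frac{\sin z}{z}I+O\Big(\frac{e^{|\mathrm{Im}\,z|}}{|z|^2}\Big),\qquad
\vp'(1,z^2)=\cos z\cdot I+O\Big(\frac{e^{|\mathrm{Im}\,z|}}{|z|}\Big).
\end{equation}
Convolution of even $2$-periodic functions makes $\cC^1$ a Banach algebra under
termwise multiplication. Its ideal $\{c_\infty=0\}$ is invariant under
multiplication by $\int\cos2\pi n\theta\,d\nu(\theta)$ for each finite measure $\nu$.

\begin{lemma}\label{seq}
(i) A sequence $c_n=O(1/n)$ belongs to $\cC^p$ and to $\cS^p$. For sequences
satisfying this bound uniformly, termwise convergence implies convergence in both
norms.

\no(ii) Put $\phi_s(n)=\min\{1,\max\{0,s+1-n\}\}$ if $p>1$, and
$\phi_s(n)=\min\{1,\max\{0,2-n/s\}\}$ if $p=1$. Then $\phi_sc\to c$ as $s\to\infty$
for $c\in\cS^p$, and for $c\in\cC^p$ with $c_\infty=0$.

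\no(iii) Let $c^0\in\cC^1$ and let $h$ be real-analytic near $c^0_\infty$. For some
$n_1$ and all $c$ close to $c^0$, the sequence $(h(c_n))_{n\ge n_1}$, completed by
any fixed initial terms, belongs to $\cC^1$ and depends continuously on $c$.
\end{lemma}

\begin{proof}
(i) The sequences lie, and converge, in every $\ell^q$ with $q>1$; apply the
Hausdorff--Young inequality. (ii) These are the theorems of M.~Riesz and
de la Vall\'ee Poussin \cite{Z}. (iii) By (ii), subtracting a fixed finitely
supported sequence makes $\|c-c^0_\infty\|$ small for all $c$ near $c^0$. Then the
power series of $h$ converges in $\cC^1$.
\end{proof}

\begin{proposition}\label{direct}
The spectral data of $V\in L^p$ satisfy {\rm(A)--(C)}, and $\lim\g_n=\int_0^1V$. The
mapping $\Iso^p(V)\to\cB^p$ is continuous.
\end{proposition}

\begin{proof}
Let $\|V\|_1\le R$, $\l=z^2$. The Green function $G_0$ of the zero potential is
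bounded by $e^{|\mathrm{Im}\,z|}/|z\sin z|$. If this is less than $1/(2R)$, then
$I+G_0V$ is invertible in $C[0,1]$, so $\l$ is not an eigenvalue. Thus the
eigenvalues are bounded below and stay within $O(1)$ of the points $\pi^2n^2$. The
same applies to $tV$, $0\le t\le1$. By (F3) and the argument principle, for large
$n$ there are $Nn$ eigenvalues in the disc $|\l|<\pi^2(n+\frac12)^2$. This gives (A).

Put $u(x)=\sin z(1-x)/\sin z$. Then $\Psi=uI-G_0V\Psi$ and
$m=-z\cot z\cdot I-\int_0^1uV\Psi$. On the circle $|z-\pi n|=1$ we have $u=O(1)$ and
$G_0=O(1/n)$, so
$$
m(z^2)=-z\cot z\cdot I-\int_0^1u^2(t)V(t)\,dt+O(1/n).
$$
Integrate over this circle against $2z\,dz$ and against $(z^2-\pi^2n^2)2z\,dz$. The
residues of $2zu^2$ and of $(z^2-\pi^2n^2)2zu^2$ at $\pi n$ are
$-2\pi n(1-t)\sin2\pi nt+O(1)$ and $4\pi^2n^2\sin^2\pi nt$. By (F2) we obtain, as
in \cite{CK2},
\begin{align*}
n(\b_n-I)&=-\frac1\pi\int_0^1(1-t)V(t)\sin2\pi nt\,dt+O(1/n),\\
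\g_n&=\int_0^1V(t)(1-\cos2\pi nt)\,dt+O(1/n),
\end{align*}
uniformly in $\|V\|_1\le R$. The substitutions $t=x/2$ and $t=1-x/2$ show that
the leading terms are bounded linear maps from $L^p$ to $\cS^p$ and $\cC^p$. On
$\Iso^p(V)$ each $B_\a$ is continuous, being the integral of $m$ over a fixed
contour. Lemma \ref{seq}(i) now gives (B) and the continuity.

Let $f$ be orthogonal to the functions in (C) and put
$\xi(\l)=\int_0^1f^*(x)s(x,\l)dx$. By (F3), applied to a matrix with rows $\xi$,
the function $\xi\vp^{-1}(1,\cdot)$ is entire. The Riemann--Lebesgue lemma gives
$\xi(z^2)=o(e^{|\mathrm{Im}\,z|}/|z|)$. By \eqref{as}, $\xi\vp^{-1}(1,\cdot)$ tends
to zero on the circles $|z|=\pi(n+\frac12)$. Hence $\xi=0$ and $f=0$.
\end{proof}

\section{Reconstruction of the potential}

In this section the data satisfy (A) and (B). Then $\b_n=I+O(1/n)$, and
$B_\a=O(n^2)$ for $\a\in\D_n$. For large $n$ the cluster $\D_n$ corresponds exactly
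to $\l_{n,1},\dots,\l_{n,N}$. Put $c(x,\l)=\cos(\sqrt\l x)/(2\l)$ for $\l\ne0$ and
$c(x,0)=-x^2/4$, so that $s(x,\l)s(t,\l)=c(x-t,\l)-c(x+t,\l)$. Define
$$
\Phi_n(x)=\sum_{\a\in\D_n}c(x,\l_\a)B_\a-\cos\pi nx\cdot I .
$$

\begin{lemma}\label{kernel}
The series $\Phi=\sum\Phi_n$ converges in $L^2(-2,2)$ to an even Hermitian function
in $W^{1,p}(-2,2)$. For fixed $\l_\a$, $k_\a$, the derivative $\Phi'\in L^p(-2,2)$
depends continuously on $B\in\cB^p$.
\end{lemma}

\begin{proof}
For bounded $\mu$ we have $\sqrt{\pi^2n^2+\mu}=\pi n+\mu/(2\pi n)+O(n^{-3})$.
Taylor's formula gives, uniformly in $|x|\le2$,
\begin{align*}
\Phi_n&=(\b_n-I)\cos\pi nx-\frac{x\g_n}{2\pi n}\sin\pi nx+O(n^{-2}),\\
\Phi_n'&=-\pi n(\b_n-I)\sin\pi nx-\frac x2\g_n\cos\pi nx
+\frac{4\g_n+x^2\g_n^{(2)}}{8\pi n}\sin\pi nx+O(n^{-2}),
\end{align*}
where $\g_n^{(2)}=(2\pi^2n^2)^{-1}\sum_{\D_n}(\l_\a-\pi^2n^2)^2B_\a=O(1)$. The first
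line proves the convergence. Sum the second line in the sense of distributions on
$(-2,2)$. The first two terms give $L^p$ functions by (B), because the constant
part of $\g_n$ contributes through $x\sum_{n\ge1}\cos\pi nx=-x/2$. The third term is
covered by Lemma \ref{seq}(i), and the remainders converge uniformly. All bounds
are locally uniform on $\cB^p$, and each term is continuous in $B$.
\end{proof}

Let $F$ be the operator in $L^2((0,1);\C^N)$ with the kernel
\begin{equation}\label{F}
F(x,t)=\Phi(x-t)-\Phi(x+t).
\end{equation}
It depends only on $\Phi'$. Write each $B_\a$ as a sum of $k_\a$ matrices $hh^*$,
and label the vectors $h$ as $h_{n,j}$ in accordance with $\l_{n,j}$. Let $W$ map
the standard basis of $\ell^2$ to the functions $s(\cdot,\l_{n,j})h_{n,j}$.

\begin{lemma}\label{basis}
The operator $W$ is bounded and $WW^*=I+F$. Condition {\rm(C)} is equivalent to the
invertibility of $W$, hence to the positive definiteness of $I+F$, and to
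$\det_2(I+F)\ne0$.
\end{lemma}

\begin{proof}
For large $n$ the matrix $H_n=(h_{n,1},\dots,h_{n,N})/(\sqrt2\pi n)$ satisfies
$H_nH_n^*=\b_n$. Therefore
\begin{equation}\label{U}
H_n=\b_n^{1/2}U_n=U_n+O(1/n),\qquad U_n\ \text{unitary},
\end{equation}
and $s(x,\l_{n,j})h_{n,j}=\sqrt2\sin\pi nx\cdot U_ne_j+O(1/n)$. So $W$ is a
Hilbert--Schmidt perturbation of a unitary operator. It has closed range and index
zero, and (C) says that it is onto. The contribution of the first $m$ clusters to
$WW^*$ is the projector onto the first $m$ sine harmonics plus the operator
\eqref{F} built from $\sum_{n\le m}\Phi_n$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{GL}
Let $\Phi\in W^{1,p}(-2,2)$ be even and Hermitian, and let $I+F$ be positive
definite. Then the equation
\begin{equation}\label{GLeq}
K(x,t)+F(x,t)+\int_0^xK(x,r)F(r,t)\,dr=0,\qquad 0\le t\le x\le1,
\end{equation}
has a unique continuous solution. The potential $V(x)=2\frac d{dx}K(x,x)$ belongs to
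$L^p$ and depends continuously on $\Phi'\in L^p(-2,2)$. The Volterra operator $K$
satisfies
\begin{equation}\label{transm}
\vp(\cdot,\l,V)=(I+K)s(\cdot,\l),\qquad (I+K)(I+F)(I+K)^*=I .
\end{equation}
\end{lemma}

\begin{proof}
For each $x$, \eqref{GLeq} is a Fredholm equation, uniquely solvable by
positivity. Rescaling $[0,x]$ to $[0,1]$ shows that $K$ is continuous and depends
continuously on $F$ in the uniform norm, and that $K$ is smooth if $\Phi$ is. By
\eqref{GLeq}, the kernel of $(I+K)(I+F)-I$ vanishes for $t<x$. The same is then
true for $(I+K)(I+F)(I+K)^*-I$. This operator is self-adjoint, hence zero.

Suppose that $\Phi$ is smooth and put $J(x)=K(x,x)$. The adjoint of \eqref{GLeq} is
\begin{equation}\label{adj}
K(x,r)^*+\int_0^xF(r,t)K(x,t)^*dt=-F(r,x).
\end{equation}
It shows that $\int_0^xK(x,r)F(r,x)dr$ is Hermitian, so $J=J^*$. Next,
$F_{xx}=F_{tt}$ and $F(x,0)=K(x,0)=0$. Apply $\partial_x^2-\partial_t^2$ to
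\eqref{GLeq} and integrate by parts twice. We find that $K_{xx}-K_{tt}-2J'K$ solves
the homogeneous equation, so it vanishes. Substitution into the differential
equation now gives the first identity in \eqref{transm}.

Differentiate \eqref{GLeq} in $x$, multiply by $K(x,t)^*$ on the right and
integrate in $t$. By \eqref{adj},
$$
\int_0^xK_x(x,r)F(r,x)\,dr=\int_0^xF_x(x,t)K(x,t)^*dt-J^2-JF(x,x).
$$
Inserting this into the derivative of \eqref{GLeq} along the diagonal, we get
$$
V(x)=4\Phi'(2x)+2J(x)^2-2\int_0^x\big[F_x(x,t)K(x,t)^*+K(x,t)F_x(x,t)\big]dt .
$$
The right-hand side is a continuous function of $\Phi'\in L^p(-2,2)$ with values in
$L^p$. Approximating $\Phi$ in $W^{1,p}$ by smooth even Hermitian functions, we
obtain all the assertions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
In view of Proposition \ref{direct} and (F1), only surjectivity remains. Given data
satisfying (A)--(C), construct $V\in L^p$ by Lemmas \ref{kernel}--\ref{GL}. The
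operator $(I+K)W$ is invertible, and it is unitary by \eqref{transm}. Hence the
functions $\psi_{n,j}=\vp(\cdot,\l_{n,j})h_{n,j}$ form an orthonormal basis.

Fix one of them, $\psi$. Green's formula and orthogonality give
$\psi(1)^*\psi_{n,j}'(1)=\psi'(1)^*\psi_{n,j}(1)$ for all $n,j$. By \eqref{as} and
\eqref{U} this yields $\psi(1)^*U_n=O(1/n)$, so $\psi(1)=0$. Thus we have an
orthonormal basis of eigenfunctions of \eqref{H}, and $V$ has the prescribed
$\l_\a$ and $\cE_\a$. If $e$ is the matrix of the vectors $h_{n,j}$ belonging to
$\l_\a$, orthonormality means $e^*S_\a e=I$. Therefore $B_\a(V)=ee^*=B_\a$.
\end{proof}

\begin{lemma}\label{finite}
(i) Suppose that $W$ is invertible, and let the vectors $h_{n,j}$ belonging to
finitely many $\a$ vary freely. Then $W$ stays invertible outside the zero set of a
nonzero complex polynomial in these vectors. Outside this set all $B_\a$ keep their
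ranks.

\no(ii) For $V\in L^p$, the set $\cD(V)$ is path-connected and consists of all
$\wt V\in\Iso^p(V)$ with $\wt B_\a=B_\a$ for all but finitely many $\a$
(cf.~\cite{CK2}).
\end{lemma}

\begin{proof}
(i) If $W_0$ is the initial operator, then $W_0^{-1}W$ differs from $I$ in finitely
many columns, which are linear in the varying vectors. The polynomial is the
determinant of the corresponding diagonal block. If $W$ is injective, the vectors
belonging to each $\a$ are linearly independent.

(ii) Darboux transforms preserve $L^p$ and change one $B_\a$. Conversely, let $h^0$
and $h^1$ be the finite collections of vectors in which the data of $V$ and $\wt V$
differ. Pass from $h^0$ to a third collection $h$, and then from $h$ to $h^1$, one
index $\a$ at a time. Invertibility of $W$ at each stage is the nonvanishing of a
polynomial in $h$, which is nonzero at $h^0$ or at $h^1$. So a generic $h$ serves at
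all stages, and Theorem \ref{T1} gives the required chain. Finally, the complement
of a complex hypersurface is path-connected, and the potential depends continuously
on the vectors by Lemmas \ref{kernel} and \ref{GL}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The mapping is bijective by Theorem \ref{T1} and continuous by Proposition
\ref{direct}. Lemmas \ref{kernel}--\ref{GL} show that its range is open and that
the inverse is continuous. Let $B\in\cB^p$. Replace its terms in the first $m$
clusters by those of $V$. Since both series $\sum\Phi_n$ converge in $L^2$, the
resulting operators $F$ tend to the operator $F$ of $V$ in norm. So for large $m$
the modified data satisfy (C). By Lemma \ref{finite}(i), $B$ is a limit of data
satisfying (C).
\end{proof}

\section{Isospectral transforms}

Let $B\in\cB^p$ and let $n$ be large, locally uniformly in $B$. By \eqref{U}, the
matrices $\Pi_\a$ defined by
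\begin{equation}\label{Pi}
B_\a=2\pi^2n^2\b_n^{1/2}\Pi_\a\b_n^{1/2},\qquad \a\in\D_n,
\end{equation}
are mutually orthogonal projectors with sum $I$. The Hermitian matrix
\begin{equation}\label{An}
A_n=\b_n^{-1/2}\g_n\b_n^{-1/2}=\sum_{\a\in\D_n}(\l_\a-\pi^2n^2)\Pi_\a=\g_n+O(1/n)
\end{equation}
has the prescribed eigenvalues $\l_{n,j}-\pi^2n^2$. Conversely, any such matrix and
any $\b_n>0$ determine $(B_\a)_{\a\in\D_n}$ by \eqref{Pi}. By Lemma \ref{seq}(i), for
large $n$ we may replace $\g_n$ by $A_n$, both in (B) and in the definition of
convergence in $\cB^p$.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $\wt V\in\Iso^p(V)$. The means $\o=\lim A_n$ and $\wt\o=\lim\wt A_n$ have the
same eigenvalues. Constant unitary conjugations preserve the spectrum, and the
unitary group is connected. So we may suppose that $\wt\o=\o$.

We choose below Hermitian matrices $Y_n$, $n\ge n_1$, with
$\wt A_n=e^{iY_n}A_ne^{-iY_n}$. Define $B^s\in\cB^p$, $1\le s<\infty$, by
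$B^s_\a=\wt B_\a$ on the clusters $n<n_1$, and by
$$
A_n^s=e^{i\phi_s(n)Y_n}A_ne^{-i\phi_s(n)Y_n},\qquad
\b_n^s=\b_n+\phi_s(n)(\wt\b_n-\b_n),\qquad n\ge n_1,
$$
with $\phi_s$ from Lemma \ref{seq}(ii). The family $B^s$ is continuous in $s$, and
each $B^s$ differs from $B$ in finitely many terms. We claim that $B^s\to\wt B$ as
$s\to\infty$. For the matrices $\b_n^s$ this is Lemma \ref{seq}(ii).

Let $p>1$. Write $\wt A_n=T_nA_nT_n^*$ with unitary $T_n$. Then $[T_n,\o]\to0$.
Cutting the unit circle in the largest gap of the spectrum of $T_n$, we get
$T_n=e^{iY_n}$, where the eigenvalues $y_j$ of $Y_n$ satisfy
$|y_j-y_l|\le2\pi-2\pi/N$. Hence $|y_j-y_l|\le C|e^{iy_j}-e^{iy_l}|$, and in the
eigenbasis of $T_n$ we see that $[Y_n,\o]\to0$. So $A_n^s\to\o$ as $n\to\infty$,
uniformly in $s$. For $m\le s<m+1$, the sequence $A^s-\wt A$ is a tail of $A-\wt A$
up to a single term, which tends to zero. The claim follows from Lemma
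\ref{seq}(ii).

Let $p=1$ and let $\o$ have simple spectrum. Hermitian matrices $A$ near $\o$ are
diagonalized by a real-analytic unitary function $U(A)$. Take
$Y_n=-i\log(U(\wt A_n)U(A_n)^*)$. By Lemma \ref{seq}(iii), $(Y_n)\in\cC^1$ and
$Y_\infty=0$. Hence $\phi_sY\to Y$, and $A^s\to\wt A$ in the Banach algebra $\cC^1$.

By Theorem \ref{T2}, for large $s$ the data $B^s$ belong to potentials $V_s$, which
depend continuously on $s$ and tend to $\wt V$. By Lemma \ref{finite}(ii) they lie
in the path-connected set $\cD(V)$. For $p>1$ and integer $s=m$ they are the
potentials $V_m$ of the theorem. It remains to note that $\Iso^p(V)$ is closed, and
that the mean $\lim\g_n$ is constant on $\cD(V)$.
\end{proof}

\section{A disconnected isospectral set}

Theorem \ref{T4} rests on the following fact about Fourier coefficients. For a
periodic sequence $\ve$ we write $\bar\ve$ for its mean value.

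\begin{proposition}\label{P}
There is an $\R^3$-valued sequence $w\in\cC^1$ with $w_\infty=0$ and the following
property. Let $X$ be the set of $\R^3$-valued $v\in\cC^1$ such that
$|v(n)|=|w(n)|$ for all $n$. For each $\tau\in\Q+\sqrt2$ there is a locally constant
function $\chi_\tau:X\to\{\pm1\}$ such that
$$
\chi_\tau(\ve w)=\sign\big(\tfrac5{16}\bar\ve-\tau\big)
$$
for every even periodic sequence $\ve(n)=\pm1$.
\end{proposition}

The idea is this. On long intervals $w$ will look like a multiple of a Gaussian
vector made of many independent harmonics. We show that every $v\in X$ is then
approximately obtained from $w$ by a field of orthogonal matrices with small
Fourier norm. The average determinant of this field is nearly rational, so it
cannot cross $\tau$. Independent frequencies are a classical tool in measure
algebras, and the rationality is a soft relative of the Helson--Rudin--Cohen
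idempotent theorem; see \cite[Ch.~3, 5]{R}, \cite{GrS}. We prove all that we need.
The notation below is local to this section.

\medskip\no{\bf The frequencies.}
Let $\nu_1$ be the unit mass at $\theta_1=10^{-3}$. Given a measure $\nu_k$ with
atoms $\theta_1,\dots,\theta_k$, choose a heaviest atom $\theta_j$ and move half of
its mass to $\theta_{k+1}=\theta_j+10^{-3(k+1)}$. This defines $\nu_{k+1}$. The
masses $\nu_{k,j}$ of the atoms of $\nu_k$ do not exceed $2/k$. Put
$$
u^k(n)=\Big(\int\cos(2\pi10^{i-1}n\theta)\,d\nu_k(\theta)\Big)_{i=1,2,3},\qquad
\vk_k=\Big(\frac12\sum_j\nu_{k,j}^2\Big)^{-1/2}.
$$
Then $\sqrt k\le\vk_k\le\sqrt{2k}$ and $\vk_{k+1}/\vk_k\to1$. Since
$|u^{k+1}(n)-u^k(n)|\le Cn10^{-3k}/k$, the limit $u=\lim u^k$ exists, and $|u-u^k|$
obeys a bound of the same form. The components of $u$ are cosine transforms of
probability measures.

Let $P_1<P_2<\dots$ be the numbers $l\cdot10^{3k}$ with $k\ge1$ and
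$\lceil k^{1/4}\rceil\le l<10^3\lceil(k+1)^{1/4}\rceil$. Then $P_{m+1}/P_m\to1$.
For a given $m$ let $P=P_m$, let $k$ be the corresponding exponent, and put
$g=\vk_ku^k$. This function is $P$-periodic, and
\begin{equation}\label{ug}
|\vk_ku(n)-g(n)|\le Ck^{-1/4},\qquad 1\le n\le P_{m+1}.
\end{equation}

We identify $\{1,\dots,P\}$ with $G=\Z/P\Z$. Let $\E$ be the average over $G$ and
$\|\cdot\|_2$ the corresponding norm, with the Hilbert--Schmidt norm for matrices.
Write $f=\sum_{y\in G}\wh f(y)e_y$, where $e_y(n)=e^{2\pi iyn/P}$, and
$\|f\|_A=\sum|\wh f(y)|$. This norm is submultiplicative and dominates $\max|f|$.
With $\Sigma_i=\{\pm10^{i-1}P\theta_j\}_{j\le k}\subset G$ and
$\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$ we have
$$
g_i=\sum_{\s\in\Sigma_i}a_\s e_\s,\qquad 0<a_\s=a_{-\s}\le\sqrt{2/k},\qquad
\sum_{\s\in\Sigma_i}a_\s^2=1 .
$$
The frequencies are independent in the following sense:
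\begin{itemize}
\item[(I)] a sum of at most eight elements of $\Sigma$ vanishes only if its terms
cancel in pairs $\s,-\s$.
\end{itemize}
Indeed, suppose that $\sum c_{ij}10^{i-1}\theta_j\in\Z$ with integers $c_{ij}$ and
$0<\sum|c_{ij}|\le8$. Take the largest $j$, and then the smallest $i$, with
$c_{ij}\ne0$. Multiplying by $10^{3j-i+1}$ we get $c_{ij}\equiv0\pmod{10}$, which
is impossible.

Put $\psi(n)=\sin^2(\pi n/P)$. Let $\|v\|_{[P]}$ be the least total variation of a
measure $\mu$ on $\R/\Z$ such that $v(n)=\int e^{2\pi in\theta}d\mu$ for
$1\le n\le P$.

\begin{lemma}\label{gauss}
(i) $\|\psi v\|_A\le C\|v\|_{[P]}$ with an absolute constant $C$.

\no(ii) We have $\E|g|^6\le C$. If $q$ is a polynomial on $\R^3$ of degree at most
$4$ and $\bar q$ is its standard Gaussian mean, then for every function $b$ on $G$
$$
\big|\E[b\,(q(g)-\bar q)]\big|\le C_qk^{-1/2}\|b\|_A .
$$
\end{lemma}

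\begin{proof}
(i) It suffices to take $v(n)=e^{2\pi in\theta}$. Extend $\psi$ by zero outside
$[0,P]$; its second differences are $O(P^{-2})$. Two summations by parts give
$|\wh{\psi v}(y)|\le C(1+P\,\mathrm{dist}(\theta-y/P,\Z))^{-2}$.

(ii) A Fourier coefficient of a monomial in $g$ of degree $d\le4$ is a sum over
$d$-tuples from $\Sigma$ with a given sum. By (I), after cancelling pairs all these
tuples leave the same multiset, say of size $l$. Each cancelled pair is summed
against $a_\s^2$, so the coefficient is $O(k^{-l/2})$. At frequency zero we get
Wick's sum over pairings with the error $O(\sum a_\s^4)=O(1/k)$. Thus all Fourier
coefficients of $q(g)-\bar q$ are $O(k^{-1/2})$. In the same way $\E g_i^6\le15$.
\end{proof}

\no{\bf Rigidity.}
Let $X_m(M)$ be the set of $v:\{1,\dots,P_m\}\to\R^3$ with $|v(n)|=|u(n)|$ and
$\|v\|_{[P_m]}\le M$. In the next two lemmas $M$ is fixed, constants may depend on
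$M$, and $o(1)$ refers to $m\to\infty$, uniformly in $v\in X_m(M)$. Put
$f=\vk_k\psi v$. By Lemma \ref{gauss}(i) and \eqref{ug},
\begin{equation}\label{f}
\|f\|_A\le C\sqrt k,\qquad \big||f|-\psi|g|\big|\le Ck^{-1/4},\qquad \|f\|_2\le C .
\end{equation}
Give each $y\in G$ the mass $\mu(y)=k^{-1/2}|\wh f(y)|$. Call $x+\Sigma$ the
{\it star} with center $x$, and call it {\it heavy} if $\mu(x+\Sigma)\ge k^{-1/8}$.
Let $H=-H$ be the set of centers of heavy stars. Define the real $3\times3$ matrix
function $Q$ with the columns
$$
Q_i=\sum_{x\in H}\wh{fg_i}(x)e_x,\qquad\text{and put}\qquad \delta_m(v)=\E\det Q .
$$
These definitions do not involve $M$.

\begin{lemma}\label{frame}
$\|Q\|_A\le C$, \ $\|f-Qg\|_2=o(1)$ \ and \ $\|Q^TQ-\psi^2I\|_2=o(1)$.
\end{lemma}

\begin{proof}
By \eqref{f}, $\mu(G)\le C_0$, $\sum\mu(y)^2\le C/k$ and $\max\mu\le Ck^{-1/2}$. By
(I), two different stars have at most two common points. So any $l$ heavy stars
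satisfy
$$
lk^{-1/8}\le\sum\mu(x+\Sigma)\le C_0+Cl^2k^{-1/2}.
$$
For large $k$ this fails at $l=\lceil2C_0k^{1/8}\rceil$. Hence $|H|\le Ck^{1/8}$
and $\sum_{x\in H}\mu(x+\Sigma)\le C$. Since
$\wh{fg_i}(x)=\sum_{\s\in\Sigma_i}a_\s\wh f(x+\s)$ is bounded by
$\sqrt2\,\mu(x+\Sigma)$, we get $\|Q\|_A\le C$.

The main step is the identity
\begin{equation}\label{key}
\E\,|f|^2(g_i^2-1)=2\|Q_i\|_2^2+o(1).
\end{equation}
By Parseval's formula its left-hand side equals
$$
\sum_{x\in G}\ \sum_{\s\ne\s'\in\Sigma_i}
a_\s a_{\s'}\big\langle\wh f(x+\s),\wh f(x+\s')\big\rangle .
$$
By (I), the stars containing both $x+\s$ and $x+\s'$ have centers $x$ and
$x^*=x+\s+\s'$. The involution $(x,\s,\s')\mapsto(x^*,-\s',-\s)$ preserves the
summand. The terms with $x\in H$ sum to $\|Q_i\|_2^2+O(|H|/k)$, and so do the terms
with $x^*\in H$. For given $x\ne x^*$ there are at most two terms, each $O(1/k)$.
For given $x=x^*$ we have $\s'=-\s$, and the sum over $\s$ is $O(1/k)$. So the terms
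with both $x,x^*\in H$ contribute $O(|H|^2/k)=o(1)$.

Write $y\sim y'$ if $y\ne y'$ lie in a common star but in no common heavy star. The
terms with $x,x^*\notin H$ are bounded by $4E$, where
$E=\sum_{y\sim y'}\mu(y)\mu(y')$. By the Cauchy--Schwarz inequality,
$$
E^2\le C_0\sum_{y,y''}\mu(y)\mu(y'')\,\mu\{y':\ y\sim y'\sim y''\}.
$$
The pairs $y=y''$ contribute $O(1/k)$. Let $y\ne y''$ and $y\sim y'\sim y''$. Write
$y'-y=\s_1+\s_2$ and $y''-y'=\s_3+\s_4$. If no two of these four elements cancel,
then by (I) their multiset is determined by $y''-y$, which leaves at most six
points $y'$. Otherwise we may assume $\s_2+\s_3=0$. Then $y,y',y''$ all lie in the
star with center $y+\s_1$. This star is not heavy, and it is one of at most two
stars containing $y$ and $y''$. Therefore
$$
\mu\{y':\ y\sim y'\sim y''\}\le6\max\mu+2k^{-1/8}=o(1).
$$
So $E=o(1)$, which proves \eqref{key}.

By \eqref{f} and Lemma \ref{gauss}(ii), the left-hand side of \eqref{key} is
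$2\E\psi^2+o(1)$. Also $\|f\|_2^2=3\E\psi^2+o(1)$ and
$\|Qg\|_2^2=\|Q\|_2^2+o(1)$. By the definition of $Q$ we have
$\E\langle f,Qg\rangle=\|Q\|_2^2$. Hence
$$
\|f-Qg\|_2^2=3\E\psi^2-\sum_{i=1}^3\|Q_i\|_2^2+o(1)=o(1).
$$
Finally, put $Z=Q^TQ-\psi^2I$. Then $g^TZg=|Qg|^2-\psi^2|g|^2$, so
$(g^TZg)^2\le C\big||Qg|-\psi|g|\big|\,|g|^3$ and $\E(g^TZg)^2=o(1)$. By Lemma
\ref{gauss}(ii) this average equals $\E(\Tr Z)^2+2\|Z\|_2^2+o(1)$.
\end{proof}

\begin{lemma}\label{delta}
(i) $|\delta_m(v)-\delta_m(v')|\le C\vk_k\max|v-v'|+o(1)$ for $v,v'\in X_m(M)$.

\no(ii) $\delta_{m+1}(v)-\delta_m(v)=o(1)$ for $v\in X_{m+1}(M)$.

\no(iii) $\delta_m(\ve u)\to\frac5{16}\bar\ve$ for each periodic sequence
$\ve(n)=\pm1$.

\no(iv) If $v^m\in X_m(M)$, then every limit point of $\delta_m(v^m)$ is rational.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}(ii), for real matrix functions $D$ with bounded $\|D\|_A$,
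\begin{equation}\label{iso}
\|Dg\|_2^2=\|D\|_2^2+o(1).
\end{equation}
The determinant is Lipschitz on bounded sets. So (i) follows from Lemma
\ref{frame} and \eqref{iso} with $D=Q(v)-Q(v')$. For (iii) take $D=Q-\psi\ve I$ and
use \eqref{ug}, Lemma \ref{gauss}(i) and $\int_0^1\sin^6\pi t\,dt=\frac5{16}$.

(ii) Let primes mark the objects built for $m+1$, and restrict them to
$\{1,\dots,P_m\}$. By \eqref{ug} and the relations $P_{m+1}/P_m\to1$,
$\vk_{k+1}/\vk_k\to1$, we have $\|f-f'\|_2+\|g-g'\|_2=o(1)$. Hence
$\|(Q-Q')g\|_2=o(1)$. By Lemma \ref{gauss}(i) we may apply \eqref{iso} to
$D=\psi(Q-Q')$, which gives $\|\psi(Q-Q')\|_2=o(1)$. Since $Q-Q'$ is bounded,
$\|Q-Q'\|_2=o(1)$, and (ii) follows.

(iv) Put $d_m=\det Q$. By Lemma \ref{frame}, $\|d_m\|_A\le C$ and
$\|d_m^2-\psi^6\|_2\to0$. Take a free ultrafilter along which $\E d_m$ tends to the
given limit point. Let $\Gamma$ be the ultraproduct of the groups $\Z/P_m\Z$, taken
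as a discrete group, and let $\Omega$ be its compact dual group. For a sequence
$b=(b_m)$ with bounded norms $\|b_m\|_A$ put $\wh b(y)=\lim\wh b_m(y_m)$,
$y=(y_m)\in\Gamma$. Then $\wh b\in\ell^1(\Gamma)$, so it defines a continuous
function on $\Omega$.

This correspondence is multiplicative. Indeed, given $\eta>0$, remove from $b_m$
the finitely many frequencies $y_m$ with $|\wh b(y)|>\eta$. For the removed part
multiplicativity is clear. The largest remaining coefficient has limit at most
$\eta$, since otherwise its frequency would define one more such $y$. So the
remainder changes each coefficient of a product $b_mb_m'$ by at most
$\eta\sup\|b_m'\|_A$ in the limit, and likewise for the limiting product.

Let $\varpi:\Omega\to\R/\Z$ be dual to the element $1\in\Gamma$, which has infinite
order. We have obtained a continuous function $d$ on $\Omega$ with
$$
d(\xi)^2=\sin^{12}(\pi\varpi(\xi)),\qquad \int_\Omega d=\lim\E d_m .
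$$
Since $\R$ is divisible, there is a homomorphism $h:\Gamma\to\R$ with $h(1)=1$. The
characters $\xi_t(y)=e^{2\pi ith(y)}$ depend continuously on $t$, and
$\varpi(\xi_t)=t$. Let $\Omega_0=\Ker\varpi$. The map $(t,\xi)\mapsto\xi_t\xi$ sends
the product measure on $(0,1)\times\Omega_0$ to the Haar measure on $\Omega$, as one
checks on characters. By continuity in $t$, $d(\xi_t\xi)=\epsilon(\xi)\sin^6\pi t$,
where $\epsilon(\xi)=d(\xi_{1/2}\xi)=\pm1$. Being continuous on the compact group
$\Omega_0$, the function $\epsilon$ is constant on the cosets of an open subgroup.
This subgroup has finite index, so $\int_{\Omega_0}\epsilon$ is rational, and so is
$\int_\Omega d=\frac5{16}\int_{\Omega_0}\epsilon$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P}]
Enumerate $\Q+\sqrt2$ as $\tau_1,\tau_2,\dots$ By Lemma \ref{delta}(iv), for
integers $M\ge j$ and large $m$ the function $\delta_m$ on $X_m(M)$ is separated from
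$\tau_j$, uniformly in $m$. In view of Lemma \ref{delta}(i),(ii), there are
$m_1<m_2<\dots$ with the following property. If $m\ge m_M$ and $j\le M$, then
$\sign(\delta_m-\tau_j)$ is locally constant on $X_m(M)$ and coincides with
$\sign(\delta_{m+1}-\tau_j)$ on $X_{m+1}(M)$.

Let $M(m)=\max\{M:m_M\le m\}$, so that $M(m)\to\infty$. Choose a positive,
increasing, concave, unbounded sequence $\rho(n)$, $n\ge0$, such that
$\rho(P_{m+1})=o(M(m))$. A piecewise linear function with sufficiently sparse
breakpoints will do. Put $w=u/\rho$. The sequence $1/\rho$ is convex and decreases
to zero, so it belongs to $\cC^1$ \cite[Ch.~V, \S1]{Z}. Hence $w\in\cC^1$ and
$w_\infty=0$.

The sequence $\rho(P)-\rho(\min\{|n|,P\})$ is convex for $n\ge0$ and vanishes for
$|n|\ge P$. It is therefore a nonnegative combination of the coefficient sequences
of Fej\'er kernels, with total weight at most $\rho(P)$. Thus
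$\|\rho\|_{[P]}\le2\rho(P)$, and $\|\rho v\|_{[P]}\le C\rho(P)\|v\|_{\cC^1}$ for
$v\in X$.

Fix $j$ and a bounded open subset of $X$. There is $m_*$ such that for all
$m\ge m_*$ we have $M(m)\ge j$, and $\rho v\in X_{m+1}(M(m))$ for all $v$ in this
subset. Consequently,
$$
\chi_{\tau_j}(v)=\sign(\delta_m(\rho v)-\tau_j)
$$
does not depend on $m\ge m_*$. Taking $m=m_*$ we see that it is locally constant.
Its value at $\ve w$ is given by Lemma \ref{delta}(iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Multiplying $w$ by a constant, we may assume that $\sup|w(n)|$ is as small as we
wish. For $v\in X$ and $n\ge1$ put
$$
\b_n=I,\qquad A_n=\begin{pmatrix}v_3(n)&v_1(n)-iv_2(n)\\
v_1(n)+iv_2(n)&-v_3(n)\end{pmatrix}\oplus I_{N-2},
$$
and define the data by \eqref{Pi}, \eqref{An}. The eigenvalues are
$\pi^2n^2\pm|w(n)|$ and, if $N>2$, $\pi^2n^2+1$. They do not depend on $v$.
Conditions (A) and (B) hold with $p=1$. If each $\pi^2n^2\pm|w(n)|$ is replaced by
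$\pi^2n^2$ and the vectors $h_{n,j}$ are kept, we get the data of the constant
potential $\o=0\oplus I_{N-2}$. The corresponding operator $W_0$ is invertible, and
$W_0W_0^*$ does not depend on $v$. The columns of $W-W_0$ have norms $O(|w(n)|/n)$.
So $W$ is invertible and (C) holds. By Theorem \ref{T1} we obtain mutually
isospectral potentials $V_v\in L^1$, $v\in X$, with mean $\o$. Put $V=V_w$.

We now extend $\chi_\tau$ to the whole of $\Iso^1(V)$. For a Hermitian matrix $A$
close to $\o$, let $\Pi(A)$ be the spectral projector for its two eigenvalues near
zero. Let $T$ be the unitary factor in the polar decomposition of
$\Pi(A)\Pi(\o)+(I-\Pi(A))(I-\Pi(\o))$. Then $T^*AT$ is block diagonal. Let
$h(A)\in\R^3$ be the coordinates, as above, of the traceless part of its first
$2\times2$ block. The function $h$ is real-analytic. Conjugating $A$ by a unitary
matrix which commutes with $\o$ changes $h(A)$ by a rotation from $SO(3)$ that
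depends only on this matrix.

Let $\wt V\in\Iso^1(V)$. Choose a unitary $U$ with $U^*\wt\o U=\o$, where
$\wt\o=\lim\wt A_n$. Put $v(n)=h(U^*\wt A_nU)$ for large $n$, and $v(n)=w(n)$ for the
remaining $n$. Then $|v(n)|=|w(n)|$, and $v\in X$ by Lemma \ref{seq}(iii). Other
choices change $v$ by a constant rotation and in finitely many terms. Since $SO(3)$
and the sphere are connected, $\chi_\tau(\wt V):=\chi_\tau(v)$ is well defined.
Locally $U$ can be chosen to depend continuously on $\wt V$. Then $v$ is continuous
in $\wt V$, by Theorem \ref{T2} and Lemma \ref{seq}(iii). So $\chi_\tau$ is locally
constant on $\Iso^1(V)$, and $\chi_\tau(V_v)=\chi_\tau(v)$.

Let $\ve_l$ equal $-1$ on the multiples of $l$ and $1$ elsewhere. The means
$\bar\ve_l=1-2/l$ are distinct, so any two of the potentials $V_{\ve_lw}$ are
separated by some $\chi_\tau$. They lie in different components. Finally, the
complex conjugate of $V$ corresponds to $(w_1,-w_2,w_3)$, which is a rotation of
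$-w$. It is separated from $V$ by every $\chi_\tau$ with $|\tau|<\frac5{16}$.
\end{proof}

\end{document}
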